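\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\ri{{\mathrm i}}
\def\E{{\mathbf e}}
\def\bk{{\mathbf k}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\Res{\mathop{\mathrm{Res}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\QED{\emph{Q.E.D.}}
\begin{document}

\begin{center}
{\Large \bf Uniqueness of the double elliptic generalization\\[2pt]
of the Ruijsenaars-Schneider model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Integrable $N$-body systems whose Hamiltonians are abelian functions of the momenta, of polarization
type $(1,\ldots,1,N)$, are classified near the generic weak coupling limit for all $N\geq 4$.
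No symmetry, pair structure or perturbative expansion is assumed.
Every such system is free, or double elliptic, or a degeneration of the double elliptic system,
and the period matrix of the interacting ones is given by an explicit convergent series.
In this region, the result proves a conjecture of Aminov, Braden, Mironov, Morozov and Zotov.
\end{abstract}

\section{Introduction}

The many-body models of Calogero-Ruijsenaars type form a hierarchy according to the way in which the momenta
enter their Hamiltonians. The dependence is polynomial for the Calogero-Sutherland models,
which Kazhdan, Kostant and Sternberg \cite{KKS} obtained by reducing free motion.
It is exponential for the Ruijsenaars-Schneider models \cite{RS,R87}, and Feh\'er and Klim\v c\'\i k \cite{FK}
explained this step, in the trigonometric case, as the passage from ordinary to Poisson-Lie symmetry.
The Ruijsenaars duality \cite{R88,FK2} exchanges positions with action variables, and the positions may
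enter through elliptic functions. One is thus led to a third step, at which the momenta become
doubly periodic \cite{BMMM,FGNR}. A basic question about the hierarchy is which integrable systems
exist at this last step.

In this paper we answer the question near the limit in which the second periods of the momenta become large.
We shall prove that there Poisson commutativity by itself forces the particles to be identical, to
move on a possibly degenerate elliptic curve, and to interact with a single coupling constant.
In particular, the model derived in \cite{FK} has just one family of deformations of the kind considered here.

Let us recall the earlier work. Braden, Marshakov, Mironov and Morozov \cite{BMMM,MM} proposed to take for
Hamiltonians certain ratios of theta functions of the momenta, with a period matrix $T$ that depends on the
positions. Their commutativity is an overdetermined non-linear system of differential equations for $T$.
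The spectral curves of the elliptic Calogero-Moser model give a solution \cite{Mar}.
The candidate for the most general solution, called the double elliptic system, comes from the curves in
abelian surfaces studied by Braden and Hollowood \cite{BH}.
Aminov, Braden, Mironov, Morozov and Zotov \cite{ABMMZ} put forward the conjecture that this system and
its degenerations exhaust the solutions. Their evidence concerned the leading term of an assumed weak coupling
expansion for $N=5$, with one even function describing all pairs of particles.
Higher terms were studied in \cite{AMM}, and the state of the subject is reviewed in \cite{MM23}.
We know of no classification theorem for these equations.

Our claim is the following. Suppose that $N\geq 4$, that the Hamiltonians commute, and that
\emph{at a single point} the period matrix lies in a suitable open set near the weak coupling limit.
Then either $T$ is constant, or in appropriate coordinates $a_i$ it is given by
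\begin{align}
\lambda\cdot T\lambda=\tau\,\lambda\cdot\lambda
&+\frac{1}{2\pi\ri}\sum_{i<k}(\lambda_i-\lambda_k)^2\log\bigl(u-\wp(a_i-a_k)\bigr)\nonumber\\
&-\frac{e^{2\pi\ri\tau}}{2\pi\ri}\,\partial_\lambda^2\sum_i\prod_{k\neq i}\bigl(u-\wp(a_i-a_k)\bigr)+\cdots,
\label{intro}
\end{align}
where all further terms are explicitly determined by $\tau$, $u$ and the invariants of the Weierstrass
function $\wp$. The special form of the Hamiltonians postulated in \cite{BMMM} is a part of the conclusion.
Some hypothesis on $T$ is unavoidable, since we shall exhibit solutions containing an arbitrary function.
We do not classify the solutions that never enter our open set.

Two facts make the proof work. First, the equations are of finite type near the limit: a solution is
determined by the values of $T$ and of its first two derivatives at a point. This gives a compactness
property which replaces perturbation theory. Second, in the limit the equations say that certain triples of
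points in a plane are collinear. This is a well-known functional equation \cite{RS,BC,BP,BB}. We need to solve it
together with its linearization, and we do so by Darboux's method for the converse of Abel's theorem
(see \cite{Gr}). We also need to know that the curves of \cite{BH} do give solutions.
This auxiliary fact is closely related to known properties of the Fourier-Mukai transform on abelian surfaces
\cite{Mu,De,Yo,Gu}, and we include a short proof by residues to keep the paper self-contained.

Section 2 introduces the class of systems. In Section 3 we define the series (\ref{intro}) and
state the classification as Theorem 1. The properties of the series are established in Section 4,
and the theorem is proved in Section 5. In Section 6 we comment on its scope and on what remains open.

\section{Many-body systems with periodic momenta}

We work in the holomorphic category and in the center of mass frame, and we put $\E(x):=e^{2\pi\ri x}$.
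Let $V\subset\bC^N$ be the hyperplane $\sum_i z_i=0$ with the standard bilinear product.
Functions of a position $a\in V$ are also viewed as functions on $\bC^N$ that are invariant under a common shift
of the $a_i$, and $\partial_i:=\partial/\partial a_i$. In sums over $r$ and $s$ we use
orthonormal coordinates on $V$.

For $j\in\bZ/N\bZ$, let $\Lambda_j$ be the orthogonal projection to $V$ of the set of integer vectors with
component sum $j$. Then $Q:=\Lambda_0$ is the root lattice and $\Lambda:=\bigcup_j\Lambda_j$ is the weight
lattice of $SU(N)$. For a symmetric operator $T$ on $V$ with $\Im T>0$, define
\be
\Theta_j(z|T):=\sum_{\lambda\in\Lambda_j}\E\Bigl(\tfrac12\,\lambda\cdot T\lambda+\lambda\cdot z\Bigr),
\qquad \Theta:=(\Theta_0,\ldots,\Theta_{N-1}).
\ee
These functions form a basis of sections of a line bundle of type $(1,\ldots,1,N)$ on $V/(Q+TQ)$.
Up to a translation, every complete linear system of this type on an abelian variety of dimension $N-1$
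arises in this way.

By a \emph{system with periodic momenta} we mean $N-1$ Hamiltonians of the form
\be
H_j=\Phi_j/\Phi_0,\qquad \Phi(q,p)=M(q)\,\Theta\bigl(G(q)p+\zeta(q)\,\big|\,T(q)\bigr).
\label{system}
\ee
Here $(q,p)\in V\times V$ are canonical coordinates, and $M(q)\in GL(N,\bC)$, $G(q)\in GL(V)$,
$\zeta(q)\in V$ and $T(q)$ are arbitrary local holomorphic functions. In other words, we only ask that for each $q$
the functions $1,H_1,\ldots,H_{N-1}$ of $p$ be a basis of a complete linear system of the above type.
The system is called \emph{integrable} if the $H_j$ Poisson commute. Since
\[
\Phi_0^3\,\{H_j,H_l\}=\Phi_0\{\Phi_j,\Phi_l\}+\Phi_j\{\Phi_l,\Phi_0\}+\Phi_l\{\Phi_0,\Phi_j\},
\]
this happens if and only if $\sum_r\Phi\wedge\partial_{q_r}\Phi\wedge\partial_{p_r}\Phi=0$ in $\bigwedge^3\bC^N$.
The Hamiltonians of \cite{BMMM,MM,ABMMZ} correspond to the special case $\Phi=\Theta(z|T(a))$, where $(a,z)$ are
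canonical and $T$ is a Hessian. For them the condition reads
\be
\sum_r\Theta\wedge\partial_{a_r}\Theta\wedge\partial_{z_r}\Theta=0.
\label{comm}
\ee

To describe the weak coupling limit, define $T[\tau,t]$ for $\tau\in\bC$ and $t_{ik}=t_{ki}\in\bC$ $(i\neq k)$ by
\be
\lambda\cdot T[\tau,t]\lambda:=\tau\,\lambda\cdot\lambda+\sum_{i<k}t_{ik}(\lambda_i-\lambda_k)^2,
\qquad \kappa:=\E(\tau),\qquad h_{ik}:=\E(t_{ik}).
\ee
For a given $\tau$, every $T$ has this form with a unique $t$. For $I\subset\{1,\ldots,N\}$, denote by $e_I$ its
indicator vector. The shortest vectors of $\Lambda_j$, $0\leq j<N$, are the projections of the $e_I$ with $|I|=j$.
It follows that
\be
\tilde\Theta_j:=\E(-n_j\tau)\,\Theta_j(z|T[\tau,t]),\qquad n_j:=\frac{j(N-j)}{2N},
\ee
is holomorphic in $(\kappa,t,z)$ for bounded $t$ and small $\kappa$, and that its value at $\kappa=0$ is
\be
S_j=\sum_{|I|=j}X_I,\qquad X_I:=\E(e_I\cdot z)\prod_{i\in I,\;k\notin I}\E(t_{ik}/2).
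\label{S}
\ee
These functions have the shape of the Ruijsenaars-Schneider integrals, which is the reason for
our choice of polarization type. If
\be
h_{ik}=1+\frac{\sinh^2\frac{x}{2}}{\sin^2(a_i-a_k)}
\label{trig}
\ee
and the rapidities are $2\pi\ri z_k$, then the $S_j$ are the elementary symmetric functions of the eigenvalues of the
Lax matrix obtained in \cite{FK}, and $\frac12(S_1+S_{N-1})$ is the trigonometric Ruijsenaars-Schneider Hamiltonian.

\section{The classification}

We first write down the solutions. Let $\sigma$ and $\wp$ be the Weierstrass functions with invariants $g_2,g_3$.
The function $\sigma$ is entire in $(y,g_2,g_3)$, so both make sense also when $\Delta:=g_2^3-27g_3^2$ vanishes.
For a finite sequence $\bk=(k_1,\ldots,k_\ell)$ of non-zero integers with sum zero, put
$|\bk|^2:=\sum_b k_b^2$ and
\be
\psi_\bk(y):=\prod_{b=1}^{\ell}\frac{\sigma(y+k_bm)}{\sigma(y)\,\sigma(m)^{k_b^2}}.
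\label{psi}
\ee
For example, $\psi_{(1,-1)}(y)=\wp(m)-\wp(y)$. Summing over all such non-empty sequences, define the power series
\be
R(y):=\sum_\bk\frac{(-1)^{\ell-1}}{\ell}\,\kappa^{|\bk|^2/2}\prod_{i=1}^N\psi_\bk(y-y_i),
\label{R}
\ee
\be
a_i:=y_i-\Res_{y=y_i}R,\qquad
W:=-\sum_{i=1}^N\Bigl[\Res_{y=y_i}(y-y_i)R+\frac12\bigl(\Res_{y=y_i}R\bigr)^2\Bigr].
\label{aW}
\ee
Since $a_i=y_i+O(\kappa)$, we can eliminate the $y_i$ and write $W=\sum_{d\geq1}\kappa^dW_d(a)$.

For $\Delta\neq0$ the function $\psi_\bk$ is elliptic in both $y$ and $m$, with poles only at the lattice points, and its
Laurent coefficients are polynomials in $g_2,g_3$. Hence it is a polynomial in
$\wp(y),\wp'(y),\wp(m),\wp'(m),g_2,g_3$. The substitution $\bk\to-\bk$ shows that $R$ is even in $m$.
Therefore every $W_d$ is a polynomial in $\wp(a_i-a_k)$, $\wp'(a_i-a_k)$, $g_2$, $g_3$ and $u:=\wp(m)$.
We may thus define $\bT=\bT(a;\tau,u,g_2,g_3)$ for \emph{all} $(u,g_2,g_3)\in\bC^3$ by
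\be
\lambda\cdot\bT\lambda:=\tau\,\lambda\cdot\lambda
+\frac{1}{2\pi\ri}\sum_{i<k}(\lambda_i-\lambda_k)^2\log\bigl(u-\wp(a_i-a_k)\bigr)
+\frac{1}{2\pi\ri}\sum_{d\geq1}\frac{\kappa^d}{d}\,\partial_\lambda^2W_d(a).
\label{bT}
\ee
Any branches of the logarithms are allowed, because a change of branch only shifts $z$ in $\Theta$ by a constant.
One finds $W_1=-\sum_i\prod_{k\neq i}(u-\wp(a_i-a_k))$, as in (\ref{intro}).
By homogeneity, $\bT$ is unchanged under
\be
(a,u,g_2,g_3,\kappa)\longmapsto(\xi a,\xi^{-2}u,\xi^{-4}g_2,\xi^{-6}g_3,\xi^{2N}\kappa),\qquad \xi\in\bC^*,
\label{scale}
\ee
with the corresponding shifts of $\tau$ and of the logarithms.

{\bf Proposition 1.} \emph{Near every point $(a,u,g_2,g_3)$ at which all $\wp(a_i-a_k)$ are finite and different
from $u$, the series (\ref{bT}) converges uniformly for small $\kappa$, and $T=\bT$ satisfies (\ref{comm}).
For $\Delta\neq0$ it is the weak coupling expansion of the period matrix of the Braden-Hollowood curves, restricted to $V$.}

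The last statement is made precise in Lemma 1 below. Accordingly, we call the system with Hamiltonians
$\Theta_j(z|\bT)/\Theta_0(z|\bT)$ \emph{double elliptic} if $\Delta\neq0$, and a \emph{degeneration} of it
if $\Delta=0$. For $\Delta=0$ the curves turn into the spectral curves of the elliptic Ruijsenaars-Schneider
and Calogero-Moser models \cite{BH}, or into their periodic Toda limits when $u$ is the multiple root of
$4u^3-g_2u-g_3$. These identifications will not be used. Our main result is the converse of Proposition 1.

{\bf Theorem 1.} \emph{Let $N\geq4$, and let $K$ be a compact set of values of $t$ on which the
$N(N-1)/2$ numbers $\E(t_{ik})$, $i<k$, are pairwise different. There is a constant $C_K$ with the following property.
Suppose that the system (\ref{system}) is integrable and that at some point $q^0$ one has
\be
T(q^0)=T[\tau,t],\qquad t\in K,\qquad \Im\tau>C_K.
\label{hyp}
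\ee
Then near $q^0$ there is a change of positions $a=a(q)$ such that $a$ and $z=G(q)p+\zeta(q)$ are canonical
coordinates, and up to a constant projective transformation the Hamiltonians are $\Theta_j(z|T)/\Theta_0(z|T)$.
Moreover, either $T$ is constant, or $a(q)$ can be chosen so that
\be
T=\bT(a;\tau',u,g_2,g_3)
\ee
for some constants $\tau',u,g_2,g_3$ at which the series converges.}

Thus an interacting system satisfying (\ref{hyp}) is the double elliptic system or one of its degenerations.
The permutation symmetry of the particles and the second elliptic curve, on which the positions live,
are consequences of integrability. The theorem applies in particular to every family of integrable systems
(\ref{system}) with $T=T[\tau,t(q,\kappa)]$ whose functions $h_{ik}$ tend to (\ref{trig}) as $\kappa\to0$, since
the limiting values are pairwise different at a generic point. The model (\ref{trig}) itself corresponds,
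up to a common factor of the $h_{ik}$, to $\wp(y)=\sin^{-2}y-\frac13$, $m=\ri x/2$ and $\kappa=0$.

The condition on $K$ cannot be dropped. Let $t_{12}$ be an \emph{arbitrary} function of $a_1-a_2$, and let
all other $t_{ik}$ vanish. Splitting the theta series according to the parity of $\lambda_1-\lambda_2$ gives
$\Theta_j=f_{j,0}\,\chi_0+f_{j,1}\,\chi_1$. Here $\chi_0,\chi_1$ depend only on $z_1-z_2$ and $a_1-a_2$, while the
$f_{j,b}$ depend only on the $N-2$ momenta orthogonal to the root $(1,-1,0,\ldots,0)$.
The Hamiltonians are functions of these momenta and of $\chi_1/\chi_0$, so they commute.

\section{The proof of Proposition 1}

Assume first that $\Delta\neq0$. By (\ref{scale}) we may take the period lattice of $\wp$ to be $\bZ+\hat\tau\bZ$.
Let $\theta$ be the odd Jacobi theta function of this lattice, with $\theta'(0)=1$.
It differs from $\sigma$ by a Gaussian factor, which drops out of (\ref{psi}).
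Put $\kappa_0=\E(\tau_0):=\kappa\,\theta(m)^{-2N}$ and
\be
f(x,y):=\sum_{k\in\bZ}\kappa_0^{k(k-1)/2}\,\E(kx)\,P(y+km),\qquad P(y):=\prod_{i=1}^N\theta(y-y_i).
\ee
For small $\kappa_0\neq 0$ this is a section of a line bundle $L$ on the quotient $Y$ of $\bC^2$ by the periods
\be
(1,0),\qquad(\tau_0,m),\qquad(0,1),\qquad(Nm,\hat\tau).
\label{periods}
\ee
Its zero set $C\subset Y$ is the curve of \cite{BH}.

Let the $y_i$ be distinct modulo the lattice. In the variables $w=\E(x)$ and $w'=\kappa_0/w$, the function $f$ is
a convergent power series
\be
f=P(y)+wP(y+m)+w'P(y-m)+\cdots.
\ee
Hence near $y=y_i$ and for small $w,w'$ the curve is the annulus $ww'=\kappa_0$, on which $y$ is the restriction of a
holomorphic function of $(w,w')$. Let $\cA_i$ be its loop $|w|=|w'|$, along which $x$ increases by $1$.
We apply the argument principle to $f/P$ on a fixed small circle around $y_i$ and then average over $\cA_i$.
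The constant term in $w$ of $\log(f/P)$ is $R$, so for every polynomial $g$ we get
\be
\oint_{\cA_i}g(y)\,dx=g(y_i)-\Res_{y=y_i}g'R .
\ee
In particular, the quantities (\ref{aW}) are
\be
a_i=\oint_{\cA_i}y\,dx,\qquad W+\frac12\sum_ia_i^2=\frac12\sum_i\oint_{\cA_i}y^2\,dx.
\label{moments}
\ee
These integrals are holomorphic in all parameters at $\kappa=0$. Thus $|W_d|\leq c^d$, with $c$ locally uniform
in the region $\Delta\neq0$. The $W_d$ are holomorphic across $\Delta=0$, and the maximum principle,
applied to small discs whose boundaries avoid this hypersurface, extends the bound to it.
This proves the convergence.

Suppose now in addition that the points $y_i-m$ differ from the $y_k$. Modulo the periods, every point of $Y$
lies either in the region where $w$ and $w'$ are small, or in a region where $w^{\pm1}$ are bounded and
$f=P(y)+wP(y+m)+O(\kappa_0)$. So $C$ is a smoothing of the elliptic $y$-curve with each $y_i$ glued to $y_i-m$.
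It has genus $N+1$, and $\cA_1,\ldots,\cA_N$ are the vanishing cycles.

For small $m$, let $\cA_0,\cB_0$ be the sides of a period parallelogram containing the segments $[y_i-m,y_i]$.
Let $\cB_i$ run along the $i$-th segment and close up through the $i$-th annulus.
On the sides of the parallelogram $w$ is close to $-1$. Hence, after adding multiples of $\cA_i$ to $\cB_i$, the increments of $(x,y)$ along
$\cA_i,\cB_i,\cA_0,\cB_0$ are the four vectors (\ref{periods}), in this order.
For other values of $m$ we transport this canonical basis continuously. The normalized differentials
$\omega_0,\ldots,\omega_N$ and the period matrix $\Pi$ then satisfy, for $i\geq1$,
\be
dy=\omega_0,\quad dx=\sum_{k\geq1}\omega_k,\quad
\Pi_{00}=\hat\tau,\quad\Pi_{0i}=m,\quad\sum_{k\geq1}\Pi_{ik}=\tau_0.
\label{Pi}
\ee
The restriction of $(\Pi_{ik})_{i,k\geq1}$ to $V$ is therefore $T:=T[\tau_0,t]$ with $t_{ik}=-\Pi_{ik}$.

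For any variation of the parameters, let $\delta y$ be the variation of $y$ at fixed $x$.
The differential $\eta=\delta y\,dx=-\delta f\,dx/f_y$ is holomorphic on the preimage of $C$ in $\bC^2$, and it is
invariant under those periods (\ref{periods}) that are kept fixed. By (\ref{moments}),
\be
\eta=\omega_k+\mathrm{const}\cdot dy\qquad\hbox{for the variation }\partial/\partial a_k .
\label{eta}
\ee

{\bf Lemma 1.} \emph{With suitable branches of the logarithms, $T=\bT$.}

{\bf Proof.} By analytic continuation we may assume that $m$ is small.
As $\kappa\to0$, the differential $2\pi\ri\,\omega_k$ $(k\geq1)$ tends to $d\log[\theta(y-y_k)/\theta(y-y_k+m)]$, and
the off-diagonal periods tend to the integrals of the limit \cite[Chapter III]{Fay}. Hence
\be
\E(-\Pi_{ik})\longrightarrow\frac{\theta(a_i-a_k+m)\,\theta(a_i-a_k-m)}{\theta(a_i-a_k)^2}
=\theta(m)^2\bigl(u-\wp(a_i-a_k)\bigr).
\ee
Since $\sum_{i<k}(\lambda_i-\lambda_k)^2=N\lambda\cdot\lambda$, the factor $\theta(m)^2$ converts $\tau_0$ into $\tau$.
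So $T-\bT\to0$, and by (\ref{moments}) it remains to show that, at fixed $a$,
\be
\partial_{\tau_0}(\lambda\cdot T\lambda)=\partial_\lambda^2\,\frac12\sum_l\oint_{\cA_l}y^2dx,\qquad\lambda\in V.
\label{RG}
\ee
This is the analogue of an equation of D'Hoker and Phong \cite{DP} for the Calogero-Moser curves.

Cut $C$ along $\cA_0$, $\cB_0$ and all $\cA_l$. The result is a surface $D$ of genus zero. Its boundary circles $\cA_l^+$
near $y_l$ and $\cA_l^-$ near $y_l-m$ are related by $y^+(x+\tau_0)=y^-(x)+m$.
For the variation $\partial_{\tau_0}$ at fixed $a$, this relation gives $\eta^+-\eta^-=-dy$, and the periods of
$\eta$ along $\cA_l^\pm$ vanish. So $\eta=dZ$ on $D$, and $Z^+-Z^-=\beta_l-y^+$ on $\cA_l$ with constants $\beta_l$.
In the identity $\int_{\partial D}Z\omega_k=0$ $(k\geq1)$, the parallelogram contributes $\pm m\oint_{\cA_0}\eta$,
which does not depend on $k$. Thus, modulo terms independent of $k$,
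\be
\beta_k\equiv\sum_l\oint_{\cA_l}y\,\omega_k=\partial_k\,\frac12\sum_l\oint_{\cA_l}y^2dx,
\label{beta}
\ee
where we used (\ref{eta}). Next let $b_i$ be the integral of $y\,dx$ along $\cB_i$, from a point of $\cA_i^-$
whose $x$-coordinate is kept fixed to the corresponding point of $\cA_i^+$. Then
$\partial_{\tau_0}b_i=(Z^+-Z^-)+y^+=\beta_i$. By (\ref{eta}), $\partial_kb_i$ equals $\Pi_{ik}$ modulo terms independent of $i$.
Applying $\partial_{\tau_0}\partial_\lambda$ to $\sum_i\lambda_ib_i$ and using (\ref{beta}), we obtain (\ref{RG}). \QED

{\bf Lemma 2.} \emph{The matrix $T$ satisfies (\ref{comm}).}

{\bf Proof.} The differentials $dx$ and $dy$ have no common zero on $C$. For a holomorphic cubic differential $\Omega$, put
\[
\langle\Omega\rangle:=\sum_{dx=0}\Res\frac{\Omega}{dx\,dy}.
\]
This vanishes if $\Omega$ is divisible by $dy$, by the residue theorem. Near a zero of $dx$, the variation of
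$\int\omega_j$ at fixed $x$ differs from its holomorphic variation at fixed $y$ by $\omega_j\eta/(dx\,dy)$.
So the variation of $\omega_j$ at fixed $x$ is a normalized differential of the second kind with known
principal parts. Riemann's bilinear relation and (\ref{eta}) give Rauch's formula
\be
\partial_i\Pi_{jk}=\mathrm{const}\cdot\langle\omega_i\omega_j\omega_k\rangle ,
\label{Rauch}
\ee
with a universal constant.

Let $\vartheta$ be the Riemann theta function of $\Pi$. For $\alpha=(\alpha_0,\alpha_1)\in\bC^2$ and $z\in V$, put
$z_\alpha:=(\alpha_0,z_1+\alpha_1,\ldots,z_N+\alpha_1)$. By (\ref{Pi}),
\[
\Psi_\alpha:=\vartheta(z_\alpha)=\sum_j\varphi_j(\alpha)\Theta_j(z|T),\qquad
\varphi_j(\alpha):=\sum_{k\in\bZ,\;l\in j+N\bZ}\E\Bigl(\frac{\hat\tau k^2}{2}+mkl+\frac{\tau_0l^2}{2N}+k\alpha_0+l\alpha_1\Bigr).
\]
The $\varphi_j$ do not depend on $(a,z)$. They are linearly independent sections of a line bundle on the torus $\hat Y$
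with periods $(1,0),(0,1),(\hat\tau,m),(Nm,\tau_0)$. The divisor of $\vartheta$ is reduced, so by Sard's theorem
the divisor $\{\alpha:\Psi_\alpha=0\}\subset\hat Y$ is reduced for almost all $z$. A section vanishing on this divisor is
then a multiple of $\sum_j\Theta_j\varphi_j$. This means that the covectors $\varphi(\alpha)$ with $\Psi_\alpha=0$ span the
annihilator of $\Theta$. Therefore (\ref{comm}) follows once we show that
\be
\{\Psi_\alpha,\Psi_\beta\}=0\qquad\hbox{wherever }\Psi_\alpha=\Psi_\beta=0 .
\ee
We may assume that $\alpha\neq\beta$ in $\hat Y$, since otherwise $\Psi_\alpha$ and $\Psi_\beta$ are proportional.

Put $\eta_\alpha:=\sum_j\vartheta_j(z_\alpha)\omega_j$ and $\xi_\alpha:=\sum_{j,k}\vartheta_{jk}(z_\alpha)\omega_j\omega_k$,
where the indices on $\vartheta$ denote derivatives. By the heat equation and (\ref{Rauch}),
\be
\{\Psi_\alpha,\Psi_\beta\}=\mathrm{const}\cdot\langle\eta_\alpha\xi_\beta-\eta_\beta\xi_\alpha\rangle .
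\label{br}
\ee
With the prime form $E$ of $C$ \cite{Fay}, consider the bidifferential
\[
\vartheta\Bigl(z_\alpha+\int_{p'}^p\omega\Bigr)\,\vartheta\Bigl(z_\beta-\int_{p'}^p\omega\Bigr)\,E(p,p')^{-2},\qquad p,p'\in C.
\]
It is holomorphic because $\Psi_\alpha=\Psi_\beta=0$. Its multipliers in $p$ are $1$ along all $\cA_j$,
$\E(\beta_0-\alpha_0)$ along $\cB_0$, and $\E(\beta_1-\alpha_1)$ along the other $\cB_i$. In $p'$ they are the inverses.
They come from a flat line bundle $\chi$ on $Y$, which is holomorphically non-trivial because $\alpha\neq\beta$ in $\hat Y$.
So the bidifferential is a finite sum of products $\phi_1(p)\phi_2(p')$ of holomorphic differentials with values
in $\chi$ and $\chi^{-1}$. Taking $p,p'$ to have local coordinates $s\pm\epsilon$ and comparing the terms of first order
in $\epsilon$, we find that $\eta_\alpha\xi_\beta-\eta_\beta\xi_\alpha$ is the corresponding sum of the Wronskians
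$\phi_1'\phi_2-\phi_1\phi_2'$.

Since $H^1(Y,\chi^{\pm1})=0$, adjunction gives $\phi_b=s_b\varrho$ for $b=1,2$. Here $\varrho=dx/f_y=-dy/f_x$, and
$s_1,s_2$ are sections of $L\otimes\chi$ and $L\otimes\chi^{-1}$ over the whole surface $Y$.
The expressions $D_x=s_2\partial_xs_1-s_1\partial_xs_2$ and $D_y=s_2\partial_ys_1-s_1\partial_ys_2$ are sections of $L^2$, and
\be
\frac{\phi_1'\phi_2-\phi_1\phi_2'}{dx\,dy}=\frac{D_x\varrho^2}{dy}+\frac{D_y\varrho^2}{dx}.
\ee
The first term is regular at the zeros of $dx$. The second is a meromorphic differential on $C$ with no other poles.
Hence (\ref{br}) vanishes. \QED

{\bf End of the proof of Proposition 1.} Insert $\bT$ into (\ref{comm}), written for $\tilde\Theta$.
Each Taylor coefficient in $\kappa$ is locally holomorphic in $(a,u,g_2,g_3)$. By Lemmas 1 and 2 it vanishes for
$\Delta\neq0$, hence everywhere. \QED

\section{The proof of Theorem 1}

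We need three more lemmas. The first one brings the Hamiltonians to the form proposed in \cite{BMMM}.

{\bf Lemma 3.} \emph{Let (\ref{system}) be integrable and satisfy (\ref{hyp}) with $C_K$ large enough.
Then near $q^0$ there is $a(q)$, unique up to a constant, such that $a$ and $z=Gp+\zeta$ are canonical.
The matrix $M$ is a scalar function times a constant matrix, and $T(a)$ is a Hessian.}

{\bf Proof.} For $b\in\bZ/N\bZ$ and $\varepsilon^N=1$, let $U=U_{b,\varepsilon}$ be the matrix with
$(U\Theta)_j=\varepsilon^j\Theta_{j+b}$. We first show that the following holds for $t$ in a compact neighbourhood of $K$
and large $\Im\tau$:

(A) the map $z\mapsto(\Theta_j/\Theta_0)_{j\geq1}$ has rank $N-1$ at a generic point;

(B) if $U\neq1$ and $\Theta\wedge U\Theta\wedge\partial_\alpha\Theta\equiv0$, where $\partial_\alpha$ is the derivative in
$z$ along $\alpha\in V$, then $\alpha=0$.

In the region $|\E(z_1)|\gg\cdots\gg|\E(z_N)|$ the form $d\log S_j$ is close to $2\pi\ri\,d(z_1+\cdots+z_j)$. This gives (A).
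If (B) failed, we could choose counterexamples with $\kappa\to0$, with $U$ fixed, and with $t$ and $\alpha$ convergent, $|\alpha|=1$.
For these the three vectors with components
\[
1,\qquad\varepsilon^j\Theta_{j+b}/\Theta_j,\qquad\partial_\alpha\log\Theta_j
\]
are linearly dependent. Let $0<b<N$. The exponent $n_{j+b}-n_j$, with indices taken modulo $N$, decreases strictly for
$0\leq j\leq N-b$ and increases strictly for $N-b\leq j\leq N$. So the direction of the second vector tends to the
coordinate axis number $N-b$. As $S_0=1$, in the limit $\partial_\alpha S_j=0$ for all $j\neq N-b$, which forces $\alpha=0$.
Let $b=0$. Then in the limit $\partial_\alpha\log S_2=(1+\varepsilon)\partial_\alpha\log S_1$.
In the above region and its images under permutations this yields $\alpha_k=\varepsilon\alpha_i$ for all $i\neq k$.
Since $\varepsilon\neq1$, again $\alpha=0$. This proves (B).

Suppose that the $H_j$ are invariant under $p\mapsto p+\gamma(q)$, where $\gamma$ is a one-form. The values of $\{H_j,H_l\}$
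at $(q,p)$ and at $(q,p+\gamma)$ then differ by $\pm d\gamma(\partial_pH_j,\partial_pH_l)$, so $d\gamma=0$ by (A).
This applies to the periods $G^{-1}\nu$ and $G^{-1}T\nu$ with $\nu\in Q$. The former are therefore $d(\nu\cdot a)$ for some
$a(q)\in V$, and $(a,Gp)$ are canonical. The closedness of the latter says that $T(a)$ is a Hessian.

Put $A_r:=M^{-1}\partial_{a_r}M$. The integrability of (\ref{system}) means that, identically in the argument $z$ of $\Theta$,
\be
\sum_r\Theta\wedge\partial_{a_r}\Theta\wedge\partial_{z_r}\Theta
+\sum_r\Theta\wedge A_r\Theta\wedge\partial_{z_r}\Theta
+\sum_{r,s}(\partial_{a_r}\zeta_s)\,\Theta\wedge\partial_{z_s}\Theta\wedge\partial_{z_r}\Theta=0 .
\label{three}
\ee
A shift of $z$ by $\gamma\in\Lambda+T\Lambda$ turns $\Theta$ into a scalar function times $U\Theta$, and every $U_{b,\varepsilon}$ occurs.
Because $\partial_{a_r}\gamma_s$ is symmetric, evaluating (\ref{three}) at $z+\gamma$ shows that it stays true when
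each $A_r$ is replaced by $U^{-1}A_rU$. The $U_{b,\varepsilon}$ form a basis of the $N\times N$ matrices, and
they transform by pairwise different characters under these conjugations. If $\alpha_r$ is the coefficient of a given
$U\neq1$ in $A_r$, averaging against the character of $U$ thus gives $\Theta\wedge U\Theta\wedge\partial_\alpha\Theta=0$.
By (B) all $A_r$ are scalar. This proves the claim about $M$ and removes the second sum from (\ref{three}).

Finally, $\Theta_j(-z)=\Theta_{-j}(z)$, and under this symmetry the first and third sums have opposite parities.
Both must vanish. By (A), $\partial_{a_r}\zeta_s$ is symmetric, so $(a,Gp+\zeta)$ are canonical. \QED

From now on we write $T(a)=T[\tau,t(a)]$ with constant $\tau$. By Lemma 3 there is a function $F(a)$ with
$t_{ik}=-\partial_i\partial_kF$ for $i\neq k$. We denote by $J:=(F'',F''',F'''')$ the collection of its derivatives of
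orders two to four, and we put $v_{ik}:=\partial_ih_{ik}$.

{\bf Lemma 4.} \emph{Equation (\ref{comm}) implies a finite system
\be
\cD(\kappa,t)\,F'''=0,
\label{D}
\ee
whose matrix $\cD$ is holomorphic near $\{0\}\times K$. At $\kappa=0$ this system consists of the following equations, for
distinct $i,k,l$:
\be
(\partial_i+\partial_k)t_{ik}=0,\qquad\partial_lt_{ik}=0,
\label{pair}
\ee
\be
v_{ik}(h_{li}-h_{kl})+v_{kl}(h_{ik}-h_{li})+v_{li}(h_{kl}-h_{ik})=0 .
\label{line}
\ee
For $(\kappa,t)$ near any point of $\{0\}\times K$, the solutions of (\ref{D}) obey a system
$\partial_{a_r}J=\Xi_r(\kappa,J)$, where the $\Xi_r$ are holomorphic, polynomial in $(F''',F'''')$, and
zero for $F'''=F''''=0$.}

{\bf Proof.} Write (\ref{comm}) for $\tilde\Theta$. Its Fourier coefficients in $z$ are linear in $F'''$ and holomorphic in
$(\kappa,t)$. At $\kappa=0$ they include the Fourier coefficients of $\{S_j,S_l\}$. From (\ref{S}) we get
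\be
\{X_I,X_{I'}\}=\mathrm{const}\cdot F'''(e_I,e_{I'},e_I-e_{I'})\,X_IX_{I'} .
\ee
If $I'=I\cup\{k\}$ with $k\notin I$, no other pair of subsets of the same sizes has the same Fourier mode.
Hence $F'''(e_I,e_I+e_k,e_k)=0$. The cases $I=\{i\}$ and $I=\{i,l\}$ give (\ref{pair}).
The mode $e_i+e_k+e_l$ of $\{S_1,S_2\}$ receives three contributions. Modulo (\ref{pair}), the one with $I=\{i\}$
is a fixed constant times $\partial_i(h_{ik}h_{il})X_{\{i,k,l\}}$, and the sum of the three gives (\ref{line}).
So (\ref{pair}) and (\ref{line}) are linear combinations of Fourier coefficients, with factors holomorphic in $t$.
The same combinations, taken for $\kappa\neq0$, define $\cD$.

Differentiating (\ref{D}) twice expresses every $\cD\,\partial_{a_r}\partial_{a_s}F'''$ as a polynomial in $(F''',F'''')$
without constant term, whose coefficients are holomorphic in $(\kappa,t)$. It suffices to show that these
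expressions determine the fifth derivatives of $F$ at $\kappa=0$, for then the linear map in question has a
holomorphic left inverse nearby. An element of its kernel is a homogeneous quintic $F_5$ that solves (\ref{D}) with
frozen coefficients. By (\ref{pair}), $\partial_i\partial_kF_5=c_{ik}(a_i-a_k)^3$. Equation (\ref{line}) becomes
\[
c_{ik}h_{ik}(h_{li}-h_{kl})(a_i-a_k)^2+\hbox{cyclic permutations}=0 .
\]
The three squares are linearly independent, and the $h_{ik}$ are non-zero and pairwise different.
Hence all $c_{ik}$ vanish, and so does $F_5$. \QED

{\bf Lemma 5.} \emph{(a) Let $N\geq4$. Suppose that the $h_{ik}$ solve (\ref{pair}) and (\ref{line}) near $a=0$, that their values
at $0$ are pairwise different, and that they are not all constant. Then
\be
h_{ik}=c\,\bigl(u-\wp(a_i-a_k+\gamma_i-\gamma_k;g_2,g_3)\bigr),\qquad c\neq0 .
\label{wp}
\ee
(b) Let $N\geq3$. Every solution of the linearization of (\ref{pair}) and (\ref{line}) at (\ref{wp}) comes from an infinitesimal
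variation of $c,u,g_2,g_3$ and the $\gamma_i$.}

{\bf Proof.} By (\ref{pair}), $h_{ik}$ depends only on $a_i-a_k$, and $v_{ki}=-v_{ik}$. Fix a triple $(i,k,l)$.
Write $x_1,x_2,x_3$ for $a_i-a_k$, $a_k-a_l$, $a_l-a_i$, and $h_b(x_b)$ for $h_{ik},h_{kl},h_{li}$.
Equation (\ref{line}) says that the points $(h_b,h_b')$ are collinear. So there are holomorphic functions $A,B$ on the plane
$x_1+x_2+x_3=0$ with
\be
h_b'=Ah_b+B,\qquad\hbox{and hence}\qquad(h_b''-Ah_b')\,dx_b=h_b\,dA+dB .
\label{AB}
\ee
Call the triple \emph{fixed} if $A$ and $B$ are constant, and \emph{moving} if $dA\wedge dB\not\equiv0$. There is no third case.
Indeed, where $(dA,dB)\neq0$, at least two of the forms $h_b\,dA+dB$ are non-zero, and by (\ref{AB}) they are independent.

Consider a moving triple, and use $A,B$ as coordinates near a generic point. By (\ref{AB}) no $h_b$ is constant,
$\rho_b:=\partial_Bx_b$ is invertible, and $\partial_Ax_b=h_b\rho_b$. From $\sum_bx_b=0$ we get
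$\sum_b\rho_b=\sum_bh_b\rho_b=0$. Therefore, with an auxiliary variable $h$,
\be
\sum_{b=1}^3\frac{\rho_b}{h-h_b}=\frac{1}{\Gamma(h)},
\ee
where $\Gamma$ is a cubic polynomial with roots $h_b$ and invertible leading coefficient.
The form $\sum_bdx_b/(h-h_b)=(h\,dA+dB)/\Gamma$ is closed, so $\partial_A\Gamma=h\,\partial_B\Gamma$.
In particular, $\partial_B\Gamma$ has degree at most two in $h$. Differentiating $\Gamma(h_b)=0$ and using
$\Gamma'(h_b)=1/\rho_b$, we find $(\partial_B\Gamma)(h_b)=-(Ah_b+B)$ for $b=1,2,3$. Consequently
\be
\partial_B\Gamma=-(Ah+B),\qquad\partial_A\Gamma=-h(Ah+B).
\ee
Thus $\cP(h):=2\Gamma(h)+(Ah+B)^2$ is a polynomial of degree exactly three with constant coefficients, and
\be
(h_b')^2=\cP(h_b),\qquad b=1,2,3 .
\label{cubic}
\ee
A non-constant function cannot satisfy both (\ref{cubic}) and a first order linear equation with constant coefficients,
and it satisfies (\ref{cubic}) for at most one $\cP$. So if one triple is moving, then all are, with the same $\cP$.

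Assume now that all triples are fixed and that, say, $h_{12}$ is not constant. Then $v_{12}=Ah_{12}+B$ for a unique pair
of constants $(A,B)\neq(0,0)$. The triples $(1,2,k)$ give $v_{2k}=Ah_{2k}+B$ and $v_{k1}=Ah_{k1}+B$ for $k=3,4$.
If $h_{23}$ is not constant, the triple $(2,3,4)$ gives $v_{42}=Ah_{42}+B=v_{24}$, so $h_{24}$ is constant.
Hence one of $h_{23},h_{24}$ is a constant root of $Ah+B$. By means of the triple $(3,1,4)$, the same holds for one of
$h_{31},h_{41}$. These two values coincide, contrary to the hypothesis.

In the situation of (a), we conclude that $v_{ik}^2=\cP(h_{ik})$ for all pairs. There are unique $c,u,g_2,g_3$ with
$\cP(c(u-s))=c^2(4s^3-g_2s-g_3)$. As $h_{ik}$ is not constant, it equals $c(u-\wp(a_i-a_k+\gamma_{ik}))$,
where $\gamma_{ki}=-\gamma_{ik}$ modulo the periods of $\wp$. By the group law on the smooth part of the
Weierstrass cubic, (\ref{line}) says that $\gamma_{ik}+\gamma_{kl}+\gamma_{li}$ is a period. This gives (\ref{wp}).

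For (b), regard a solution of the linearized equations as a solution with values in the ring $\bC[\epsilon]/(\epsilon^2)$,
and work near a generic point. All triples of (\ref{wp}) are moving. The derivation of (\ref{cubic}) is valid over this ring,
since we only divided by quantities that are non-zero modulo $\epsilon$. It yields values of $c,u,g_2,g_3$ in the ring.
With these values, $h_{ik}$ differs from (\ref{wp}) by a term $\epsilon\phi_{ik}$, and (\ref{cubic}) gives
$\wp'\phi_{ik}'=\wp''\phi_{ik}$. Hence $\phi_{ik}$ is a constant multiple of $\wp'$, and it amounts to a shift
$\epsilon\delta_{ik}=-\epsilon\delta_{ki}$ of the argument of $\wp$. A line through three different points of a cubic meets it
transversally, so (\ref{line}) forces $\delta_{ik}+\delta_{kl}+\delta_{li}=0$. Therefore $\delta_{ik}=\delta_i-\delta_k$. \QED

{\bf Proof of Theorem 1.} By Lemma 3 we only have to prove the statement about $T$, for Hessian solutions of (\ref{comm}).
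Suppose that it is false. Then there are solutions $F_\nu$ near $a=0$, with $\kappa_\nu\to0$ and $t_\nu(0)\in K$,
whose period matrices $T_\nu$ are neither constant nor translates of any $\bT$.

We may assume that $t_\nu(0)$ converges. By Lemma 4, for large $\nu$ the tensors $F_\nu'''(0)$ and $F_\nu''''(0)$
do not both vanish, since otherwise $T_\nu$ would be constant. The substitution $T(a)\to T(\xi a)$ preserves (\ref{comm}),
and by (\ref{scale}) it preserves the family of the translates of the $\bT$. We use it to arrange that
$\max(|F_\nu'''(0)|,|F_\nu''''(0)|)=1$. Passing to a subsequence, we get $J_\nu(0)\to J^0$.

Integrating the system of Lemma 4 along rays, we obtain a function $\cJ$, holomorphic near $(0,J^0,0)$, such that
\be
J(a)=\cJ(\kappa,J(0),a)
\label{flow}
\ee
for every solution of (\ref{D}) with $(\kappa,J(0))$ near $(0,J^0)$. So the $J_\nu$ extend to a fixed ball and converge there
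uniformly. The limit belongs to a solution of (\ref{pair}) and (\ref{line}), and by our normalization its $h_{ik}$ are not all constant.
By Lemma 5(a) it has the form (\ref{wp}). Denote its parameters by $\mu^0$, where $\mu=(c,u,g_2,g_3,\gamma)$.

Multiplying all $h_{ik}$ by $c$ has the same effect on $T$ as multiplying $\kappa$ by $c^N$. Hence Proposition 1 provides the solutions
\be
\bT\Bigl(a+\gamma;\ \tau+\frac{N\log c}{2\pi\ri},\ u,g_2,g_3\Bigr)
\label{family}
\ee
of (\ref{D}). Their jets $\hat J(\kappa,\mu;a)$ are holomorphic near $(0,\mu^0,0)$, and with suitable branches
$\hat J(0,\mu^0;0)=J^0$. Let $\mathcal T$ be the image of the differential of $\mu\mapsto\hat J(0,\mu;0)$ at $\mu^0$, and let
$\pi$ be a linear projection onto $\mathcal T$. The map $\mu\mapsto\pi\hat J(0,\mu;0)$ is a submersion at $\mu^0$.
By the implicit function theorem there are $\mu_\nu\to\mu^0$ such that
\be
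d_\nu:=J_\nu(0)-\hat J(\kappa_\nu,\mu_\nu;0)\qquad\hbox{satisfies}\qquad\pi d_\nu=0 .
\ee
We have $d_\nu\neq0$, because otherwise $T_\nu$ would be of the form (\ref{family}), by (\ref{flow}).
Along a subsequence, $d_\nu/|d_\nu|$ tends to a vector $d\neq0$ with $\pi d=0$. By (\ref{flow}),
\be
\frac{J_\nu(a)-\hat J(\kappa_\nu,\mu_\nu;a)}{|d_\nu|}\longrightarrow\frac{\partial\cJ}{\partial J}(0,J^0,a)\,d
\ee
uniformly in $a$. Both terms in the numerator solve (\ref{D}) with the same $\kappa_\nu$. The limit therefore solves the
linearization of (\ref{pair}) and (\ref{line}) at (\ref{wp}), and its value at $a=0$ is $d$.
Lemma 5(b) now gives $d\in\mathcal T$, so $d=\pi d=0$. This is a contradiction. \QED

{\bf Remark.} The problem was treated in \cite{ABMMZ,AMM} by means of formal series $F=\sum_{d\geq0}\kappa^dF_d$,
and this version is settled too, for all $N\geq3$. Namely, a formal solution with leading term (\ref{wp}) is obtained
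from (\ref{family}) by substituting formal power series in $\kappa$ for the parameters $\mu$. Indeed, if the two agree modulo $\kappa^d$,
their difference at order $\kappa^d$ solves the linearized equations. By Lemma 5(b) it is removed by a change of $\mu$
of order $\kappa^d$, and we proceed by induction.

\section{Discussion and outlook}

Theorem 1 shows that, near the generic weak coupling limit, the third step of the Calogero-Ruijsenaars hierarchy contains only the systems
which the duality predicted. Modulo the scaling (\ref{scale}) there are three parameters, namely the two elliptic
moduli and the coupling constant. The result can also be read as a local theorem of Schottky type.
Nothing in (\ref{system}) refers to an algebraic curve, yet integrability forces the momentum tori, unless they are constant,
to belong to the family that arises from curves in abelian surfaces, or to its limits.

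The theorem has three limitations. First, the constant $C_K$ is not effective, and we say nothing about solutions whose
period matrices stay away from the region (\ref{hyp}). A global form of the conjecture of \cite{ABMMZ} has to allow for the
examples at the end of Section 3, and it remains open. Second, for $N=3$ we have proved only the formal statement of the
Remark. In this case the limiting equations have further solutions, of periodic Toda type, for which the triple in
Lemma 5 is fixed. For $N=2$ there is no commutativity condition at all. Third, we required periodicity in the momenta
at fixed positions. The Hamiltonians of Koroteev and Shakirov \cite{KS}, whose classical integrability is studied in \cite{Zo},
are invariant instead under simultaneous shifts of momenta and positions. It would be interesting to classify this wider class.

Finally, the approach of \cite{FK} explains the form of the Ruijsenaars-Schneider Hamiltonians by a symmetry of a free system.
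The uniqueness proved here means that any construction of this sort which produces an interacting system (\ref{system}) satisfying (\ref{hyp})
must lead to the series (\ref{bT}). We do not know of a finite-dimensional reduction that does so.

\end{document}
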